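\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wh}{\widehat}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\title{Common and uncommon linear equations over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear equation is common over the integers if the uniformly random $2$-coloring of $\{1,\dots,n\}$ asymptotically has the fewest monochromatic solutions. We prove that every equation of odd length is uncommon, as conjectured by Dong, Mani, Pham, and Tidor. We also show that $ax_1+bx_2-ax_3-bx_4=0$ is uncommon when $1<b/a\le 3.925$ and common when $b/a\ge 3.975$. For every even length $k\geq4$, we find infinitely many common and infinitely many uncommon equations whose coefficients cancel in pairs.
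\end{abstract}

\maketitle

\section{Introduction}

How few monochromatic solutions to $a_1x_1+\dots+a_kx_k=0$ can a $2$-coloring of $[n]=\{1,\dots,n\}$ have? Graham, R\"odl, and Ruci\'nski~\cite{GRR96} raised this problem for Schur's equation $x+y=z$, and it was solved in that case by Robertson and Zeilberger~\cite{RZ98} and by Schoen~\cite{Sch99}. The natural benchmark is the random coloring, which makes about a $2^{1-k}$ fraction of the solutions monochromatic. An equation is \emph{common over the integers} if no coloring does asymptotically better. Schur's equation is not common, and neither is $x-2y+z=0$, by a result of Parrilo, Robertson, and Saracino~\cite{PRS08}.

Call an equation \emph{symmetric} if its coefficients split into pairs with sum zero. Fox, Pham, and Zhao~\cite{FPZ21} proved that the common equations over finite fields are the symmetric ones and those of odd length. Periodic colorings transfer their negative results to $[n]$, so a non-symmetric equation of even length is uncommon over the integers \cite[Lemma 2.1]{CE23}. This leaves two families: the equations of odd length and the symmetric equations.

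Costello and Elvin~\cite{CE23} showed that no $3$-term equation is common over the integers, and Wijaya~\cite{Wij25} showed that equations of odd length are uncommon if three or more colors are allowed. Dong, Mani, Pham, and Tidor conjectured that two colors suffice for every odd length \cite[Conjecture 5.1]{DMPT}. Our first result proves this. Throughout, $k\geq3$ and the coefficients are non-zero integers, not all of the same sign.

\begin{theorem}\label{thm:odd}
If $k$ is odd, then $a_1x_1+\dots+a_kx_k=0$ is uncommon over the integers.
\end{theorem}

Hence every common equation is symmetric. Costello and Elvin conjectured this together with its converse, and they verified that $x_1+\dots+x_m=y_1+\dots+y_m$ is common. Dong, Mani, Pham, and Tidor refuted the converse by showing, with a computer-generated test function, that $x_1+2x_2-x_3-2x_4=0$ is uncommon \cite[Theorem 1.1]{DMPT}. They asked which equations $ax_1+bx_2-ax_3-bx_4=0$ are common \cite[Question 5.3]{DMPT}, and reported numerical evidence that the answer changes as $b/a$ grows. As far as we know, no ratio $b/a>2$ or $1<b/a<2$ has been decided. We decide all ratios outside an interval of length $1/20$.

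\begin{theorem}\label{thm:four}
Let $1\le a<b$ be coprime integers. The equation $ax_1+bx_2-ax_3-bx_4=0$ is
\begin{enumerate}
\item uncommon over the integers if $b/a\le 3.925$;
\item common over the integers if $b/a\ge 3.975$;
\item exactly common over the integers if $b/a\geq C$, where $C$ is an absolute constant.
\end{enumerate}
In particular, if $a\le 13$, then it is common if and only if $b\ge 4a$.
\end{theorem}

Here \emph{exactly common} means that the inequality defining commonness holds with no error term; see Definition~\ref{def:common}. These appear to be the first common equations other than those of Costello and Elvin. Both behaviors persist in every even length, which partially answers \cite[Question 5.2]{DMPT}.

\begin{theorem}\label{thm:long}
For each $r\ge1$ there is a constant $C_r$ such that, for distinct positive integers $a,b$, the equation
\[a(x_1+\dots+x_r)+bx_{r+1}=a(y_1+\dots+y_r)+by_{r+1}\]
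is
\begin{enumerate}
\item uncommon over the integers if $|(b/a)^r-2r|<\sqrt{2r^2+r}$;
\item common over the integers if $b/a\ge C_r$.
\end{enumerate}
\end{theorem}

Our colorings are perturbations of the random coloring, studied in a continuous limit. This approach appears in \cite{BCG10,DMPT}, and Yang and Mao~\cite{YM26} recently used it, with trigonometric perturbations, for constellations. Placing Fourier mass at multiples of the coefficients and averaging over phases are ideas from \cite{FPZ21}. Our lower bound for four variables starts from the observation of \cite[Proposition 4.1]{DMPT} that only a quadratic form matters.

\subsection*{Paper organization}
Section~\ref{sec:prelim} contains the definitions and the passage to the continuous problem. We prove Theorem~\ref{thm:odd} in Section~\ref{sec:odd}, using a rapidly oscillating perturbation whose main effect comes from the boundary of $[n]$. In Section~\ref{sec:uncommon} we give a general criterion for a symmetric equation to be uncommon, and deduce part (1) of Theorems~\ref{thm:four} and~\ref{thm:long}. Section~\ref{sec:common} completes the proof of Theorem~\ref{thm:four} by reducing the quadratic form to small tridiagonal matrices. Section~\ref{sec:long} completes the proof of Theorem~\ref{thm:long}.

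\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
We write $e(x)=e^{2\pi\ii x}$, $\wh F(t)=\int F(x)e(-tx)\,dx$, and $I=\mathbf 1_{[0,1]}$. Functions are extended by zero outside their domains. Norms and inner products are those of $L^2$ or $\ell^2$. For $L=a_1x_1+\dots+a_kx_k$ and $f\colon[n]\to\RR$ we put, as in \cite{DMPT},
\[T_L(f)=\sum_{x\in[n]^k:\,L(x)=0}f(x_1)\cdots f(x_k),\qquad t_L(f)=T_L(f)/T_L(1).\]

\subsection*{Common and uncommon equations}
\begin{definition}\label{def:common}
Let $m_L(n)$ be the minimum of $t_L(f)+t_L(1-f)$ over all $f\colon[n]\to[0,1]$. Over the integers, the equation $L=0$ is
\begin{enumerate}
\item \emph{common} if $m_L(n)\ge 2^{1-k}-o(1)$;
\item \emph{exactly common} if $m_L(n)\ge 2^{1-k}$ for all large $n$;
\item \emph{uncommon} if $\limsup_n m_L(n)<2^{1-k}$.
\end{enumerate}
\end{definition}

Only $O(n^{k-2})$ solutions have a repeated coordinate. By random rounding, restricting to $\{0,1\}$-valued $f$ therefore changes $m_L(n)$ by $o(1)$. Thus (1) and (3) are the notions of \cite{CE23} and of the introduction to \cite{DMPT}, while the formal Definition 2.1(1) of \cite{DMPT} is our (2). An uncommon equation satisfies neither (1) nor (2).

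\subsection*{The continuous problem}
For a bounded real function $F$ of compact support, let
\[\Lambda(F)=\int_\RR\prod_{i=1}^k\wh F(a_it)\,dt,\qquad\text{and let}\qquad D(\phi)=\frac{\Lambda(I+\phi)+\Lambda(I-\phi)}2-\Lambda(I).\]
If $L$ is symmetric with coefficients $\pm a_1,\dots,\pm a_m$, then $\Lambda(F)=\int\prod_{i\le m}|\wh F(a_it)|^2\,dt$, which is unchanged when $F$ is translated.

\begin{lemma}\label{lem:transfer}
If $D(\phi)<0$ for some continuous $\phi\colon[0,1]\to[-1,1]$, then $L=0$ is uncommon. If $L$ is symmetric and $D(\phi)\ge0$ for all measurable $\phi\colon[0,1]\to[-1,1]$, then $L=0$ is common.
\end{lemma}

\begin{proof}
We may assume that $\gcd(a_1,\dots,a_k)=1$. By Fourier inversion, $\Lambda(F)$ is the integral of $\prod_iF(x_i)$ over the hyperplane $L=0$, with the measure normalized so that the integer solutions have density $1$. Riemann sums give $n^{1-k}T_L(F(\cdot/n))\to\Lambda(F)$ when $F$ is continuous on $[0,1]$. In particular $n^{1-k}T_L(1)\to\Lambda(I)>0$. The first claim follows by taking $f(x)=(1+\phi(x/n))/2$.

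For the second, take any $f_n\colon[n]\to[0,1]$ and put $\nu_n=\frac1n\sum_xf_n(x)\delta_{x/n}$. Then
\[n^{1-k}T_L(f_n)=\int_{-n/2}^{n/2}\prod_{i\le m}|\wh\nu_n(a_it)|^2\,dt.\]
Every subsequence has a further subsequence along which $\nu_n$ converges weakly to $\frac12(I+\phi)\,dx$ for some $\phi\colon[0,1]\to[-1,1]$. The measures associated with $1-f_n$ then converge to $\frac12(I-\phi)\,dx$, and the Fourier transforms converge pointwise. Along this subsequence, Fatou's lemma gives
\[\liminf n^{1-k}\big(T_L(f_n)+T_L(1-f_n)\big)\ge2^{1-k}\big(\Lambda(I)+D(\phi)\big)\ge2^{1-k}\Lambda(I).\qedhere\]
\end{proof}

\section{Uncommon equations of odd length}\label{sec:odd}

When $k$ is odd, $D(\phi)$ has no term of degree $k$ in $\phi$. If $\phi$ oscillates rapidly, the terms of degree $k-1$ dominate, and we can choose the frequency so that they all have the right sign.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
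The positive real solutions of $L=0$ form a non-empty open cone in the hyperplane. A generic one has distinct coordinates, so after scaling we obtain a solution $x^*$ and an index $h$ with $x_h^*=1$ and $0<x_i^*<1$ for $i\ne h$. Fix a smooth $\psi\colon\RR\to[0,1/(2k)]$, supported in $(0,1)$, with $\psi(x_i^*)>0$ for all $i\ne h$. Let $A=\{\pm a_1,\dots,\pm a_k\}$. For a large real number $K$, define
\[\phi(x)=\psi(x)\sum_{b\in A}e(bKx).\]
This function is real and $|\phi|\le1$. Implied constants below depend on $L$ and $\psi$. Expanding,
\begin{equation}\label{eq:oddexp}
D(\phi)=\sum_{S}\sum_{(b_i)\in A^S}\int\prod_{i\in S}\wh\psi(a_it-b_iK)\prod_{l\notin S}\wh I(a_lt)\,dt,
\end{equation}
where $S$ ranges over the non-empty subsets of $[k]$ of even size.

Since $\wh\psi$ is a Schwartz function, an integral in \eqref{eq:oddexp} is $O(K^{-2})$ unless all the ratios $b_i/a_i$ equal the same number $c\ne0$. In that case we substitute $t=cK+s$. From $\wh I(u)=(1-e(-u))/(2\pi\ii u)$ we get, uniformly in $s\in\RR$,
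\[\wh I(a_l(cK+s))=O\Big(\frac{1+|s|}K\Big),\qquad
\wh I(a_l(cK+s))=\frac{1-e(-a_lcK)e(-a_ls)}{2\pi\ii a_lcK}+O\Big(\frac{1+s^2}{K^2}\Big).\]
By the first estimate, the sets with $|S|\le k-3$ contribute $O(K^{-3})$. As $k$ is odd, every remaining set has the form $S=[k]\setminus\{l\}$.

Let $\rho_l\ge0$ be the smooth density of the image of the measure $\prod_{i\ne l}\psi(x_i)\,dx_i$ under the map $\sum_{i\ne l}a_ix_i$. Then $\wh\rho_l(s)=\prod_{i\ne l}\wh\psi(a_is)$, and $\rho_h(-a_h)>0$ by the choice of $\psi$. The second estimate and Fourier inversion give
\[D(\phi)=\frac1K\sum_{(l,c)}\frac{\rho_l(0)-e(-a_lcK)\rho_l(-a_l)}{2\pi\ii a_lc}+O(K^{-2}).\]
The sum is over the finitely many pairs $(l,c)\in[k]\times\QQ$ such that $ca_i\in A$ for all $i\ne l$. This set of pairs is invariant under $c\mapsto-c$. Combining $c$ with $-c$ cancels the terms $\rho_l(0)$ and leaves
\[D(\phi)=\frac1K\sum_{(l,c):\,c>0}\rho_l(-a_l)\,\frac{\sin(2\pi a_lcK)}{\pi a_lc}+O(K^{-2}).\]

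Let $q$ be a common denominator of the numbers $a_lc$, and fix $\tau>0$ so small that $|a_lc|\tau<1/2$ for every pair. Take $K=jq-\tau$ with $j$ an integer. Then the last sum does not depend on $j$, each of its terms is at most $0$, and the term $(l,c)=(h,1)$ is negative. So $D(\phi)<0$ for large $j$, and Lemma~\ref{lem:transfer} applies.
\end{proof}

\section{Uncommon symmetric equations}\label{sec:uncommon}

In this section $L=\sum_{i=1}^ma_i(x_i-y_i)$, where $m\geq2$ and the $a_i$ are positive. A \emph{character} is a homomorphism $\chi$ from the multiplicative group $\QQ_{>0}$ to the unit circle. We superpose copies of one profile $\psi$ at many frequencies, with phases prescribed by $\chi$.

\begin{proposition}\label{prop:twist}
Let $\psi\in L^2(\RR)$ be real, even, and supported in $[-\frac12,\frac12]$, and put
\[\Psi_i(s)=a_i^m\,\wh\psi(a_is)\prod_{l\ne i}\sin(\pi a_ls).\]
If $2\|\sum_i\chi(a_i)\Psi_i\|^2<\sum_i\|\Psi_i\|^2$ for some character $\chi$, then $L=0$ is uncommon.
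\end{proposition}

\begin{proof}
Each $\Psi_i$ depends continuously on $\psi\in L^2$, so we may assume that $\psi$ is smooth. In this proof we translate $I$ to $[-\frac12,\frac12]$, so that $\wh I(t)=\sin(\pi t)/(\pi t)$. For a real even $\phi$, let $Y_i(t)=\wh\phi(a_it)\prod_{l\ne i}\wh I(a_lt)$. Then
\begin{equation}\label{eq:second}
D(\epsilon\phi)=\epsilon^2\sum_{i,j}w_{ij}\ang{Y_i,Y_j}+O_\phi(\epsilon^4),\qquad\text{where }w_{ii}=1\text{ and }w_{ij}=2\text{ for }i\ne j.
\end{equation}
By Lemma~\ref{lem:transfer}, it is enough to find a smooth such $\phi$, supported in $[-\frac12,\frac12]$, that makes the sum negative.

Take a finite set $\mathcal F\subset\QQ_{>0}$ and a complex number $\zeta$ with $|\zeta|=1$. Put $c(u)=\re(\zeta\chi(u))\mathbf 1_{\mathcal F}(u)$ and
\[\phi(x)=2\psi(x)\sum_{u\in\mathcal F}u^{m-1}c(u)\cos(2\pi uKx).\]
We let $K\to\infty$ through integers for which $Kua_l/a_i$ is an even integer for all $u\in\mathcal F$ and all $i,l$. The function $Y_i$ is even. It is a sum of rapidly decaying bumps centered at the points $\pm\tau K$ with $a_i\tau\in\mathcal F$. At such a point $\wh I(a_l(\tau K+s))=\sin(\pi a_ls)/(\pi a_l(\tau K+s))$. Hence, as a function of $s$, the bump at $\tau K$ multiplied by $K^{m-1}$ converges in $L^2$ to $\kappa\,c(a_i\tau)\Psi_i(s)$, where $\kappa^{-1}=\pi^{m-1}a_1\cdots a_m$. Bumps with different centers are asymptotically orthogonal, so
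\[K^{2m-2}\ang{Y_i,Y_j}\longrightarrow2\kappa^2\ang{\Psi_i,\Psi_j}\sum_{\tau\in\QQ_{>0}}c(a_i\tau)c(a_j\tau).\]
The average of the right side over $\zeta$ is
\[\kappa^2\,|a_i^{-1}\mathcal F\cap a_j^{-1}\mathcal F|\,\re\big(\chi(a_i)\overline{\chi(a_j)}\big)\ang{\Psi_i,\Psi_j}.\]

Now let $\mathcal F$ consist of the products of powers of the primes dividing $a_1\cdots a_m$, with all exponents in $[0,N]$. Then $|a_i^{-1}\mathcal F\cap a_j^{-1}\mathcal F|/|\mathcal F|\to1$ as $N\to\infty$. Since
\[\sum_{i,j}w_{ij}\re\big(\chi(a_i)\overline{\chi(a_j)}\big)\ang{\Psi_i,\Psi_j}=2\Big\|\sum_i\chi(a_i)\Psi_i\Big\|^2-\sum_i\|\Psi_i\|^2<0,\]
the sum in \eqref{eq:second} is negative for some $N$, some $\zeta$, and all large admissible $K$.
\end{proof}

If $\psi=\mathbf 1_{[-1/2,1/2]}$, then $\Psi_i$ is $a_i^{m-1}$ times a function independent of $i$. So $L=0$ is uncommon whenever some character satisfies
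\begin{equation}\label{eq:char}
2\Big|\sum_i\chi(a_i)a_i^{m-1}\Big|^2<\sum_ia_i^{2m-2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:long}(1)]
The character $\chi(u)=u^{\pi\ii/\log(b/a)}$ has $\chi(b)=-\chi(a)$. With $m=r+1$ and $X=(b/a)^r$, condition \eqref{eq:char} reads $2(X-r)^2<X^2+r$. This is equivalent to $(X-2r)^2<2r^2+r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}(1)]
Let $\lambda=b/a$ and $\mu=a/b$. Theorem~\ref{thm:long}(1) with $r=1$ covers $1<\lambda<2+\sqrt3$, so assume $3\le\lambda\le3.925$. We use Proposition~\ref{prop:twist} with the same character, and translate $\psi$ to $[0,1]$. Up to a common dilation and a common factor, $\Psi_1$ and $\Psi_2$ are the Fourier transforms of
\[U(s)=\mu(\psi(s)-\psi(s-\lambda))\qquad\text{and}\qquad V(s)=\psi(\mu s)-\psi(\mu s-\mu).\]
So we need $\|U\|^2+\|V\|^2-4\ang{U,V}<0$.

Let $\psi=1+\sigma$ on $(\mu,1-\mu)$ and $\psi=1$ on the rest of $[0,1]$. The jumps of $\psi$ are at least $\mu$ apart, and therefore
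\[\|U\|^2=2\mu^2\big(1+(1-2\mu)(2\sigma+\sigma^2)\big),\qquad\|V\|^2=2+2\sigma^2,\qquad\ang{U,V}=2\mu\big(1+(1-2\mu)\sigma\big).\]
For $\sigma=0.21$ we obtain
\[\|U\|^2+\|V\|^2-4\ang{U,V}=2.0882-9.68\mu+6.2882\mu^2-1.8564\mu^3.\]
This is decreasing on $[0,1/3]$ and is less than $-0.0005$ at $\mu=1/3.925$.
\end{proof}

\section{Common symmetric 4-variable equations}\label{sec:common}

Fix $L=ax_1+bx_2-ax_3-bx_4$ with $1\le a<b$ coprime, and write $\lambda=b/a$ and $\mu=a/b$. Put $F_\lambda(s)=\mu F(\mu s)$ and $F\star F'=F*F'_\lambda$, so that $a\Lambda(F)=\|F\star F\|^2$.

\subsection*{Reduction to a quadratic inequality}
Given $\phi\colon[0,1]\to[-1,1]$, write its even part about $1/2$ as $MI+\phi_0$, where $M$ is a constant and $\int\phi_0=0$. Let $W=I\star I$, $U=\phi_0\star I$, and $V=I\star\phi_0$. We claim that
\begin{equation}\label{eq:reduce}
aD(\phi)\ge\|U\|^2+\|V\|^2+4\ang{U,V}-\frac{3\ang{W,U+V}^2}{2\|W\|^2}.
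\end{equation}
To see this, center the interval at $0$. Then $\wh I$ is real and $u=\re\wh\phi$ is the transform of the even part of $\phi$. With subscripts $1$ and $2$ denoting evaluation at $t$ and $\lambda t$,
\begin{align*}
aD(\phi)&=\int\Big((\wh I_1^2+|\wh\phi_1|^2)(\wh I_2^2+|\wh\phi_2|^2)+4\wh I_1u_1\wh I_2u_2-\wh I_1^2\wh I_2^2\Big)dt\\
&\ge\int\big(u_1^2\wh I_2^2+\wh I_1^2u_2^2+4\wh I_1u_1\wh I_2u_2\big)\,dt\\
&=6M^2\|W\|^2+6M\ang{W,U+V}+\|U\|^2+\|V\|^2+4\ang{U,V}.
\end{align*}
Minimizing over $M$ gives \eqref{eq:reduce}.

Let $G(x)=\int_0^x\phi_0$. It vanishes outside $[0,1]$ and satisfies $G(1-x)=-G(x)$. We have
\[U(s)=\mu(G(s)-G(s-\lambda)),\qquad V(s)=G(\mu s)-G(\mu s-\mu),\]
and $W(s)=\mu\min(s,1,\lambda+1-s)$ on $[0,\lambda+1]$. All three functions are supported on $[0,\lambda+1]$ and are even about its midpoint. Also $\int G=\int U=\int V=0$. It follows that $\|W\|^2=\mu^2(\lambda-\frac13)$, that $\|U\|^2+\|V\|^2+4\ang{U,V}=Q$, and that $\ang{W,U+V}=\ang{W-\mu,U+V}=2\mu\ell$, where
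\begin{align*}
Q&=2\mu^2\|G\|^2+\int_\RR(G(\mu s)-G(\mu s-\mu))^2\,ds+8\mu\int_0^1G(x)G(\mu x)\,dx,\\
\ell&=\int_0^1\Big(\mu(x-\tfrac12)G(x)+(x-1)G(\mu x)\Big)\,dx.
\end{align*}
By \eqref{eq:reduce} and Lemma~\ref{lem:transfer}, Theorem~\ref{thm:four}(2) follows from the next proposition.

\begin{proposition}\label{prop:main}
If $\lambda\ge3.975$, then $\ell^2\le\frac{3\lambda-1}{18}\,Q$.
\end{proposition}

\subsection*{Decomposition into chains}
For $x\in(0,1)$, let $N=\lceil\lambda-x\rceil$. The \emph{chain} of $x$ consists of the points $y_i=\mu(x+i-1)$ for $1\le i\le N$. These are the points of $(0,1)$ congruent to $\mu x$ modulo $\mu$. Write $g_i=G(y_i)$ and $\bar x=\lambda(1-y_N)=\lambda-N+1-x$. We ignore finitely many values of $x$ throughout. The map $x\mapsto\bar x$ is a measure-preserving involution of $(0,1)$ that preserves $N$, and
\[g_1=G(\mu x),\qquad g_N=-G(\mu\bar x),\qquad\int_0^1h(y)\,dy=\mu\int_0^1\sum_ih(y_i)\,dx\]
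for any integrable $h$. The middle term of $Q$ equals $\int_0^1\big(2\sum_ig_i^2-2\sum_{i<N}g_ig_{i+1}\big)\,dx$.

Let $q$ be a positive step function on $(0,1)$, and put
\[p(y)=4\mu^3\big(q(y)+q(1-y)-\tfrac12\big),\qquad E=\int_0^1\frac2{q(x)}\big(G(\mu x)+2\mu q(x)G(x)\big)^2\,dx.\]
The last term of $Q$ equals $E-2\int_0^1G(\mu x)^2/q(x)\,dx-8\mu^2\int_0^1qG^2$. Using the involution and the identity $G(y)^2=G(1-y)^2$, we obtain
\begin{equation}\label{eq:chains}
Q=E+\int_0^1R_x(g)\,dx,\qquad R_x(g)=\sum_{i=1}^N(2-p(y_i))g_i^2-2\sum_{i<N}g_ig_{i+1}-\frac{g_1^2}{q(x)}-\frac{g_N^2}{q(\bar x)}.
\end{equation}
We will choose $q$ so that every $R_x$ is positive definite, and then bound $\ell$ by the Cauchy--Schwarz inequality. A constant $q$ suffices when $\lambda$ is not too close to $4$.

\begin{proof}[Proof of Proposition~\ref{prop:main} for $\lambda\ge4.55$]
Take $q=5/3$, so that $p=\frac{34}3\mu^3$. Let
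\[\theta=0.37\ \text{ if }\lambda\le5,\qquad\theta=0.32\ \text{ if }5<\lambda\le6,\qquad\theta=\pi/(\lambda+5)\ \text{ if }\lambda>6.\]
Put $\kappa=2-2\cos\theta$. In the three cases $\kappa>0.135$, $\kappa>0.101$, and $\kappa>9/(\lambda+5)^2$, so always $\lambda^3\kappa\ge12.5$.

The numbers $h_i=\cos((i-\frac{N+1}2)\theta)$ are positive for $1\le i\le N$ and satisfy $2h_i-h_{i-1}-h_{i+1}=\kappa h_i$. The ratio $h_0/h_1=h_{N+1}/h_N$ decreases with $N$, and $N\le\lceil\lambda\rceil\le\lambda+1$. In the three cases this ratio is therefore at least
\[\frac{\cos1.11}{\cos0.74},\qquad\frac{\cos1.12}{\cos0.8},\qquad\frac{\sin(3\theta/2)}{\sin(5\theta/2)},\]
each of which exceeds $3/5$. So the matrix of $R_x(g)-(\kappa-p)\sum_ig_i^2$ maps the positive vector $(h_1,\dots,h_N)$ to a non-negative vector. Its off-diagonal entries are non-positive, so it is positive semidefinite by the Schur test. Thus \eqref{eq:chains} gives
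\[Q\ge E+\mu^2\big(\lambda^3\kappa-\tfrac{34}3\big)\|G\|^2\ge E+\tfrac76\mu^2\|G\|^2.\]
Since $\int G=0$,
\[\ell=\int_0^1(x-1)\big(G(\mu x)+\tfrac{10}3\mu G(x)\big)\,dx-\tfrac73\mu\int_0^1(x-\tfrac12)G(x)\,dx.\]
The squares of these two terms are at most $\frac5{18}E$ and $\frac7{18}\cdot\frac76\mu^2\|G\|^2$. Hence $\ell^2\le\frac23Q\le\frac{3\lambda-1}{18}Q$.
\end{proof}

\subsection*{Ratios near four}
When $\lambda$ is slightly larger than $4$, chains of length $5$ appear. They need a larger value of $q$. This increases $p$ at the ends of some other chains, so the correction has to be propagated through a few scales.

\begin{lemma}\label{lem:weights}
For $3.975\le\lambda\le4.55$, we can choose $q\ge1.606$ so that for every $x$,
\[R_x(g)\ge R^*(g):=(2-\eta)(g_1^2+g_N^2)+(2-p_0)\sum_{1<i<N}g_i^2-2\sum_{i<N}g_ig_{i+1},\]
with the following parameters.
\[\begin{array}{cccccc}
\toprule
\text{case}&\lambda&N&p_0&\eta&q(x)\text{ and }q(\bar x)\\
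\midrule
A_3,\ A_4&[3.975,4)&3,\ 4&0.1911&0.7626&\text{both }7/4\\
B_4&[4,4.55]&4&0.17&0.793&\text{in }[1.606,1.74]\\
B_5&[4,4.55]&5&0.17&0.641&\text{equal, in }[2.124,2.36]\\
\bottomrule
\end{array}\]
\end{lemma}

\begin{proof}
The interior points of a chain lie in $(\mu,1-\mu)$, and $p(y_N)=p(\mu\bar x)$. So it suffices to have
\begin{equation}\label{eq:need}
p(y)\le p_0\quad\text{for }\mu<y<1-\mu,\qquad\qquad1/q(x)+p(\mu x)\le\eta\quad\text{for }0<x<1,
\end{equation}
where $\eta$ is the value for the chain of $x$. If $\lambda<4$, take $q=7/4$. Then $p=12\mu^3\le0.1911$ and \eqref{eq:need} holds.

Now let $\lambda=4+\epsilon$ with $0\le\epsilon\le0.55$. We have $N=5$ if $x<\epsilon$ and $N=4$ if $x>\epsilon$. Let $q$ take the values $q_1\ge q_2\ge q_3\ge q_4$ on the parts of $(0,1)$ lying in $(0,\epsilon)$, $(\epsilon,\lambda\epsilon)$, $(\lambda\epsilon,\lambda^2\epsilon)$, and $(\lambda^2\epsilon,\infty)$ respectively, according to this table.
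\[\begin{array}{lllllllc}
\toprule
\lambda&q_1&q_2&q_3&q_4&\beta&\text{property of the range}&\Sigma\\
\midrule
{[4,4.015]}&2.36&1.74&1.63&1.61&0.0625&\lambda^2\epsilon<\mu&2q_4\\
{(4.015,4.06]}&2.36&1.74&1.625&1.625&0.06181&\lambda\epsilon<\mu&2q_4\\
{(4.06,4.12]}&2.36&1.73&1.61&1.61&0.05978&\epsilon<\mu,\ \lambda\epsilon<1/2&q_2+q_4\\
{(4.12,4.236]}&2.36&1.73&1.73&1.73&0.0572&\epsilon<\mu&2q_4\\
{(4.236,4.5]}&2.124&1.606&1.606&1.606&0.05263&\epsilon\le1/2&q_1+q_4\\
{(4.5,4.55]}&2.124&1.606&1.606&1.606&0.0439&\epsilon<1-\mu&2q_1\\
\bottomrule
\end{array}\]
In each row $4\mu^3\le\beta$. The listed property implies that $q(y)+q(1-y)\le\Sigma$ on $(\mu,1-\mu)$ and that $q=q_4$ on $(1-\mu,1)$. If $x$ lies in the $j$th interval, then $q(\mu x)\le q_{j-1}$, where $q_0=q_1$. So \eqref{eq:need} follows from
\[\beta(\Sigma-\tfrac12)\le0.17,\qquad\frac1{q_j}+\beta(q_{j-1}+q_4-\tfrac12)\le\begin{cases}0.641&\text{for }j=1,\\0.793&\text{for }j=2,3,4,\end{cases}\]
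and these inequalities hold in every row by direct substitution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} for $3.975\le\lambda\le4.55$]
Take $q$ from Lemma~\ref{lem:weights}, and put
\[\gamma(x)=1-\frac3{2q(x)},\qquad\alpha(x)=\gamma(x)(x-\tfrac12)-\tfrac12.\]
Comparing the coefficients of $G(x)$ and $G(\mu x)$ shows that $\ell=\ell_1+\ell_2$, where
\begin{align*}
\ell_1&=\int_0^1\frac{3(x-\frac12)}{2q(x)}\big(G(\mu x)+2\mu q(x)G(x)\big)\,dx,\\
\ell_2&=\int_0^1\alpha(x)G(\mu x)\,dx-2\mu\int_0^1(y-\tfrac12)G(y)\,dy.
\end{align*}
By Cauchy--Schwarz, $\ell_1^2\le E\int_0^1\frac9{8q(x)}(x-\frac12)^2\,dx\le0.06E$.

Along a chain we have $y_i-\frac12=\mu(i-\frac{N+1}2)+\frac\mu2(x-\bar x)$. Therefore $\ell_2=\int_0^1(w_x^-(g)+w_x^+(g))\,dx$, where
\begin{align*}
w_x^-(g)&=\tfrac14(\alpha(x)+\alpha(\bar x))(g_1-g_N)+\mu^3\sum_i(N+1-2i)g_i,\\
w_x^+(g)&=\tfrac14(\alpha(x)-\alpha(\bar x))(g_1+g_N)-\mu^3(x-\bar x)\sum_ig_i.
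\end{align*}
These two functionals depend only on the odd and the even part of $g$, respectively, under reversal of the chain. The two parts are orthogonal for $R^*$. We will check that $R^*$ is positive definite, and bound the quantities $K_x^\pm=\sup_gw_x^\pm(g)^2/R^*(g)$.

On vectors of a given parity, with free coordinates $g_1,\dots,g_h$, we can write
\[R^*(g)=2\sum_{i\le h}D_ig_i^2-4\sum_{i<h}g_ig_{i+1},\qquad w_x^\pm(g)=2\sum_{i\le h}v_ig_i.\]
The vectors $(D_i)$ are as follows.
\[\begin{array}{cll}
\toprule
N&\text{odd}&\text{even}\\
\midrule
3&(2-\eta)&(2-\eta,\ 1-p_0/2)\\
4&(2-\eta,\ 3-p_0)&(2-\eta,\ 1-p_0)\\
5&(2-\eta,\ 2-p_0)&(2-\eta,\ 2-p_0,\ 1-p_0/2)\\
\bottomrule
\end{array}\]
Here $v_i$ is the coefficient of $g_i$ in $w_x^\pm$, except that it is half of that coefficient at the middle index of a chain of odd length. Define $d_h=D_h$, $z_h=v_h$, and recursively
\[d_i=D_i-1/d_{i+1},\qquad z_i=v_i+z_{i+1}/d_{i+1}.\]
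Completing squares shows that, if all $d_i>0$, the form is positive definite and $K_x^\pm=2\sum_iz_i^2/d_i$. In the estimates below we use the ranges
\begin{align*}
&1/64\le\mu^3\le0.015922,\quad\gamma=1/7&&\text{in cases }A_3,A_4,\\
&0.0106\le\mu^3\le1/64,\quad0.066\le\gamma\le0.138&&\text{in case }B_4,\\
&0.0106\le\mu^3\le1/64,\quad0.293\le\gamma\le0.365&&\text{in case }B_5.
\end{align*}

\emph{The odd part.} In all cases $d_1\ge0.81$. When $h=2$, we also have $d_2\ge1.83$ and $|z_2|\le1/32$. Moreover
\[z_1=-\tfrac14+\tfrac14\big(\gamma(x)(x-\tfrac12)+\gamma(\bar x)(\bar x-\tfrac12)\big)+\nu\mu^3,\]
where $\nu=2$, $3+1/d_2$, or $4+2/d_2$ for $N=3$, $4$, or $5$. For $N\le4$, the middle term has absolute value at most $1/28$ and the last lies in $[0,0.06]$. For $N=5$, the middle term has absolute value at most $0.092$ and the last lies in $[0.053,0.08]$. So $|z_1|\le0.29$, and $K_x^-\le0.21$.

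\emph{The even part.} For $i\ge2$ we have $d_i\ge0.73$ and $|z_i|\le1.55\mu^3\le0.025$. These indices contribute at most $0.004$ to $K_x^+$. For $i=1$, the recursion gives
\[z_1=\rho(x)(x-\tfrac12)-\rho(\bar x)(\bar x-\tfrac12),\qquad\rho=\gamma/4-\nu'\mu^3,\]
with the following values.
\[\begin{array}{clll}
\toprule
\text{case}&d_1&\nu'&|\rho|\\
\midrule
A_3&\ge0.1317&1+1/(2d_2)=1.5528\ldots&\le0.0115\\
A_4&\ge0.00115&1+1/d_2=2.2362\ldots&\le0.0008\\
B_4&\ge0.00218&1+1/d_2=2.2048\ldots&\le0.018\\
B_5&\ge0.00233&1+(1+1/(2d_3))/d_2=3.0980\ldots&\le0.059\\
\bottomrule
\end{array}\]
If $\lambda<4$, then $2z_1^2/d_1\le0.003$ for every $x$. Suppose that $\lambda=4+\epsilon\geq4$. Since $\int_0^1(x-\frac12)^2\,dx=\frac1{12}$, the integral of $z_1^2$ over the chains of length $4$ is at most $0.018^2/3$. On chains of length $5$ we have $\rho(x)=\rho(\bar x)$ and $x-\bar x=2x-\epsilon$, so the integral of $z_1^2$ over these is at most $0.059^2\epsilon^3/3$. Thus
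\[\int_0^1\frac{2z_1^2}{d_1}\,dx\le\frac{2\cdot0.018^2}{3\cdot0.00218}+\frac{2\cdot0.059^2\cdot0.55^3}{3\cdot0.00233}<0.27.\]

In all cases, then, $\int_0^1(K_x^-+K_x^+)\,dx\le0.49$. By Cauchy--Schwarz, $\ell_2^2\le0.49\int_0^1R_x(g)\,dx$. A final application of Cauchy--Schwarz, together with \eqref{eq:chains}, gives $\ell^2\le0.55\,Q\le\frac{3\lambda-1}{18}Q$.
\end{proof}

\subsection*{Removing the error term}
For large $\lambda$ we can work directly on $[n]$.

\begin{proof}[Proof of Theorem~\ref{thm:four}(3)]
Let $\lambda$ be large, and let $n$ be large in terms of $a$ and $b$. Implied constants in this proof are absolute. We now write $I=\mathbf 1_{[n]}$ and $(F\star F')(s)=\sum_{ax+by=s}F(x)F'(y)$, so that $T_L(F)=\|F\star F\|^2$.

Given $f\colon[n]\to[0,1]$, write $2f=I+\phi$. Define $\phi_0,U,V,W$ as before, using the reflection $x\mapsto n+1-x$. The proof of \eqref{eq:reduce} applies with Fourier series in place of Fourier integrals. It shows that $\frac12(T_L(I+\phi)+T_L(I-\phi))-T_L(I)$ is at least the right side of \eqref{eq:reduce}. With $Z=\|U\|^2+\|V\|^2$, it therefore suffices to prove
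\begin{equation}\label{eq:exact}
\ang{W,U+V}^2=O(\mu)\|W\|^2Z\qquad\text{and}\qquad\ang{U,V}=O(\mu^{1/4})Z.
\end{equation}

The functions $U,V,W$ are supported on $J=[a+b,(a+b)n]$, and $U+V$ has sum zero. We have $0\le W\le n/b+1$ everywhere, and $|W-n/b|\le1$ on $[an+b,bn+a]$. Hence $\|W-(n/b)\mathbf 1_J\|^2=O(\mu)\|W\|^2$, which gives the first estimate.

For the second, let $G_d(y)=\sum_{j\ge0}\phi_0(y-dj)$ and $G=G_1$. Since $\phi_0$ is symmetric and has sum zero, $\sum_x\phi_0(x)I(x+s)=-G(|s|)$. The solutions of $ax+by'=ax'+by$ are given by $x'=x+bt$ and $y'=y+at$ with $t\in\ZZ$. So
\begin{equation}\label{eq:cross}
\ang{U,V}=2\sum_{1\le t\le n/b}G(at)G(bt).
\end{equation}
For $1\le x\le b$ we have $G_a(y)=\sum_{j\ge0}V(ax+by-anj)$. The integers $ax+by$ with $1\le x\le b$ are distinct, and for $y\le Y$ only the terms with $anj<ab+bY$ can be non-zero. The triangle inequality gives
\[b\sum_{y\le Y}G_a(y)^2\le\Big\lceil\frac{ab+bY}{an}\Big\rceil^2\|V\|^2.\]
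The same bound holds with $a,b$ interchanged and $U$ in place of $V$. Using also $\phi_0(y)=G_b(y)-G_b(y-b)$, we get
\[a\sum_{y\le\mu n}G_a(y)^2=O(\mu)Z,\qquad a\sum_{y\le n}G_a(y)^2=O(\lambda)Z,\qquad a\|\phi_0\|^2=O(Z).\]
Since $G(y)=\sum_{0\le i<a}G_a(y-i)$, the first of these implies $\sum_{t\le n/b}G(at)^2=O(\mu)Z$.

Next let $h=\lfloor\sqrt\lambda\rfloor$. Comparing $G(bt)$ with the average of $G(bt-aj)$ over $0\le j<h$ gives
\[|G(bt)|\le\frac1h\sum_{0\le i<ah}|G_a(bt-i)|+\sum_{0\le i<ah}|\phi_0(bt-i)|.\]
As $ah\le b$, these ranges are disjoint for different $t$. Therefore
\[\sum_{t\le n/b}G(bt)^2\le\frac{2a}h\sum_{y\le n}G_a(y)^2+2ah\|\phi_0\|^2=O(\sqrt\lambda)Z.\]
Applying Cauchy--Schwarz to \eqref{eq:cross} proves the second estimate in \eqref{eq:exact}.
\end{proof}

\section{Longer common equations}\label{sec:long}

With more than four variables, the terms of higher degree in $D(\phi)$ need not be positive. We handle them with a pointwise inequality. Implied constants in this section depend only on $r$.

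\begin{lemma}\label{lem:point}
For $M\in[-1,1]$, let $\nu=2((1+M)^{2r+1}-(1-M)^{2r+1})=O(|M|)$. For all $A,B\in\CC$,
\[|1+M+A|^{2r}|1+M+B|^2+|1-M-A|^{2r}|1-M-B|^2\ge2+M^2+\nu\re B+|B|^2-O(|A|^2).\]
\end{lemma}

\begin{proof}
Let $X_\pm=|1\pm(M+A)|^{2r}$. By convexity $X_++X_-\ge2$. The left side is therefore at least $2\max(|B|-2,0)^2$, which proves the claim when $|A|\ge1$.

Suppose that $|A|\le1$. The left side equals
\[X_+(1+M)^2+X_-(1-M)^2+2\big(X_+(1+M)-X_-(1-M)\big)\re B+(X_++X_-)|B|^2.\]
Substituting $X_\pm=(1\pm M)^{2r}\pm2r(1\pm M)^{2r-1}\re A+O(|A|^2)$, we see that this is at least
\[2+2M^2+\nu\re B+2|B|^2-O(|M||A|+|A||B|+|A|^2).\]
The claim now follows from the AM--GM inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}(2)]
Let $\lambda=b/a$ be large, and let $\mu=1/\lambda$. We return to $I=\mathbf 1_{[0,1]}$, and note that $a\Lambda(F)=\int|\wh F(t)|^{2r}|\wh F(\lambda t)|^2\,dt$. Write $\phi=MI+\phi_0$ with $\int\phi_0=0$, and put
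\[W=I^{*r}*I_\lambda,\qquad U=I^{*(r-1)}*\phi_0*I_\lambda,\qquad V=I^{*r}*(\phi_0)_\lambda.\]
Apply Lemma~\ref{lem:point} with $A=\wh\phi_0(t)/\wh I(t)$ and $B=\wh\phi_0(\lambda t)/\wh I(\lambda t)$, and integrate against $|\wh W(t)|^2\,dt$. This gives
\begin{equation}\label{eq:long}
2aD(\phi)\ge M^2\|W\|^2+\nu\ang{W,V}+\|V\|^2-O(\|U\|^2).
\end{equation}
Both $V$ and $W$ are supported on $[0,\lambda+r]$. We have $\int V=0$ and $0\le W\le\mu$, with $W=\mu$ on $[r,\lambda]$. Hence $\ang{W,V}=\ang{W-\mu,V}=O(\mu^{1/2})\|W\|\|V\|$.

To bound $U$, let $\Phi$ be the $r$-fold antiderivative of $\phi_0$ that vanishes on $(-\infty,0]$. Write $\tau_hF(x)=F(x-h)$ and $\Delta_h=1-\tau_h$. Then $V(s)=\mu^{1-r}(\Delta_\mu^r\Phi)(\mu s)$, so $\|\Delta_\mu^r\Phi\|=\mu^{r-1/2}\|V\|$. On $[0,r]$, telescoping gives
\[\Phi=\Big(\sum_{0\le j\le r\lambda}\tau_{j\mu}\Big)^r\Delta_\mu^r\Phi,\qquad\text{so}\qquad\|\Phi\|_{L^2[0,r]}=O(\lambda^{1/2})\|V\|.\]
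Finally, $U=\mu\Delta_\lambda\Delta_1^{r-1}\Phi$, and $\Delta_1^{r-1}\Phi$ is supported on $[0,r]$ because $\int\phi_0=0$. Thus $\|U\|=O(\mu^{1/2})\|V\|$.

The right side of \eqref{eq:long} is now at least
\[M^2\|W\|^2-O(\mu^{1/2})|M|\|W\|\|V\|+(1-O(\mu))\|V\|^2,\]
which is non-negative once $\lambda$ is large in terms of $r$. Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\section{Further remarks}

Theorem~\ref{thm:odd} and the result of Fox, Pham, and Zhao settle every non-symmetric equation. Our results fall short of a full classification of the symmetric ones. With four variables, the ratios in $(3.925,3.975)$ remain open; the undecided pair with the smallest $a$ is $(a,b)=(14,55)$. Theorem~\ref{thm:four} shows that the transition does not occur at $4$, although this is how it looks for $a\le13$. We have no monotonicity in $b/a$, so even the existence of a single threshold is unclear.

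\begin{question}
Is there a number $\lambda_0$ such that $ax_1+bx_2-ax_3-bx_4=0$ is uncommon for $1<b/a<\lambda_0$ and common for $b/a>\lambda_0$?
\end{question}

Exact commonness is sensitive to perturbations at the scale of individual integers, which the continuous problem does not see. We do not know whether $C$ can be taken to be $4$ in Theorem~\ref{thm:four}(3).

\begin{question}
Is every common equation exactly common?
\end{question}

For six or more variables, Proposition~\ref{prop:twist} and \eqref{eq:char} give many uncommon equations. However, all the common equations that we know have coefficients with at most two distinct absolute values.

\begin{question}
For which $a_1,\dots,a_m$ with at least three distinct absolute values is $\sum_ia_i(x_i-y_i)=0$ common over the integers?
\end{question}

\end{document}
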